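\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\Borbitspace}{B_{n-1}\backslash\B_{n}}

\title[Regular nilpotent elements and $B_{n-1}$-orbits]{Regular nilpotent elements and $B_{n-1}$-orbits on the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

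\begin{document}

\begin{abstract}
Let $G=GL(n)$ (resp. $SO(n)$), and let $B_{n-1}$ be a Borel subgroup of $K=GL(n-1)$ (resp. $SO(n-1)$). Colarusso and Evens proved that every $B_{n-1}$-orbit on the flag variety of $G$ is obtained from a fixed point by the monoid action of the simple roots of $K$ and $G$, and hence that the closure order on the orbits is the standard order of Richardson and Springer. We give a short proof which treats types A, B and D together and needs no classification of orbits. It comes from applying one determinant identity to a generic conormal vector.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be the complex group $GL(n)$ or $SO(n)$, with $n\geq 2$, and let $K\subset G$ be $GL(n-1)$ or $SO(n-1)$ respectively. A Borel subgroup $B_{n-1}$ of $K$ has finitely many orbits on the flag variety $\B_n$ of $G$, and the simple roots of $\fk$ and of $\fg$ together define the \emph{extended monoid action} on the set $\Borbitspace$ of orbits. The main theorem of Colarusso and Evens in \cite{CE21II} says that the minimal orbits for this action are exactly the zero dimensional ones. It implies that the closure order on $\Borbitspace$ is the standard order of Richardson and Springer \cite{RS}. These statements are Theorem 6.6 and Corollary 6.11 of \cite{CE21II}. The purpose of this paper is to prove both of them directly (Theorem \ref{thm:main} and Corollary \ref{c:standard}).

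For $GL(n)$, the orbits were described by Hashimoto \cite{Hashi} and their closures by Magyar \cite{Magyar}. The proof in \cite{CE21II} covers the orthogonal groups as well. It uses the fibre bundle structure of the orbits from \cite{CE21I} to count them, deduces normal forms from the count, computes the monoid action on the normal forms in each type, and ends with a double induction. Colarusso and Evens later made the type A combinatorics much simpler by attaching a pair of permutations to each orbit \cite{CE24}; see also \cite{CE25, CE26}. That method still starts from a classification of the orbits, and it is noted in Section 2 of \cite{CE24} that no orthogonal analogue had been found. The counts and normal forms are neither used nor reproved here.

In more detail, we regard a $B_{n-1}$-orbit as the $K$-orbit of a pair $(\fb',\fb)$ of Borel subalgebras of $\fk$ and $\fg$. The conormal space to this orbit consists of the matrices $x$ in the nilradical of $\fb$ whose corner $x'\in\fk$ is in the nilradical of $\fb'$. If the coordinate of some simple root vanishes on this space, then that root produces the orbit from a smaller one. If no such coordinate vanishes, then $x$ and $x'$ are both regular nilpotent for generic $x$. Comparing their characteristic polynomials then gives $\fb'\subset\fb$, so the $B_{n-1}$-orbit is a point.

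The ingredients of this argument have precedents. The relation between the weak order and nilpotent conormal vectors is well known for symmetric subgroups; see Ciubotaru, Nishiyama and Trapa \cite[Sections 2 and 3]{CNT}, where an orbit with a regular nilpotent conormal vector is shown to be minimal. We use the converse, which holds in our setting because the relevant stabilizers are solvable. Our Lemma \ref{l:key} can be deduced from work of Colarusso and Evens on Gelfand--Zeitlin systems, namely \cite[Theorem 3.7]{CE12} for $GL(n)$ and \cite[Theorem 5.11]{CE18} for $SO(n)$. We prove it from scratch, by way of the quantities $\phi((x')^k u)$ familiar from the multiplicity one theorems \cite{AGRS}. The deduction of the corollary from the theorem is a condensed form of the argument in \cite[Sections 6 and 7]{RS}. Our contribution is the observation that these ideas prove the theorem without any description of the orbits.

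Section \ref{s:prelim} fixes notation and recalls the monoid action. We prove the theorem in Section \ref{s:minimal} and the corollary in Section \ref{s:closure}. Section \ref{s:examples} contains two examples in low rank.

\section{Preliminaries}\label{s:prelim}

\subsection{Realization of the pair $(G,K)$}\label{ss:realization}
Write $V=\C^n=U\oplus\C v$. In the general linear case, $G=GL(V)$ and $K=GL(U)$. In the orthogonal case, $V$ carries a non-degenerate symmetric bilinear form $\beta$ with $\beta(v,v)=1$ and $U=v^{\perp}$, and $G=SO(V)$, $K=SO(U)$. In both cases $K$ fixes $v$. We write $x\in\fg$ in block form as
\begin{equation}\label{eq:block}
x=\begin{pmatrix} x' & u\\ \phi & a\end{pmatrix},\qquad x'\in\fk,\quad u\in U,\quad \phi\in U^*,\quad a\in\C,
\end{equation}
and extend $x'$ to $V$ by $x'v=0$. In the orthogonal case, skew-symmetry of $x$ gives
\begin{equation}\label{eq:phi}
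\phi(w)=\beta(xw,v)=-\beta(w,u)\quad\text{for } w\in U.
\end{equation}

Let $\fr=\fk\oplus\fg$, and let $\fk_\Delta\subset\fr$ be the diagonal copy of $\fk$. We give $\fr$ the non-degenerate invariant form
\[
\langle (y_1,x_1),(y_2,x_2)\rangle=\tr(x_1x_2)-\tr(y_1y_2).
\]
Since $\tr(xz)=\tr(x'z)$ for $x\in\fg$ and $z\in\fk$, we have
\begin{equation}\label{eq:perp}
\fk_\Delta^{\perp}=\{(x',x): x\in\fg\}.
\end{equation}

\subsection{Borel subalgebras and regular nilpotent elements}\label{ss:Borels}
The flag variety of $\fr$ is $X=\B_{n-1}\times\B_n$, where $\B_{n-1}$ is the flag variety of $\fk$. Its set of simple roots is the disjoint union $\Pi=\Pi_{\fk}\sqcup\Pi_{\fg}$. For a point $(\fb',\fb)\in X$, put
\[
\fb_{\fr}=\fb'\oplus\fb,\qquad \fn'=[\fb',\fb'],\qquad \fn=[\fb,\fb],
\]
so that $\fb_{\fr}^{\perp}=\fn'\oplus\fn$. For $\alpha\in\Pi$, let $\fp_\alpha\supset\fb_{\fr}$ be the minimal parabolic subalgebra of type $\alpha$. Then $\fp_\alpha^{\perp}$ is the hyperplane in $\fb_{\fr}^{\perp}$ spanned by the positive root spaces other than that of $\alpha$.

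A nilpotent element is called \emph{regular} if it lies in only one Borel subalgebra. We need the following standard fact:
\begin{equation}\label{eq:regular}
\text{if $z\in\fb_{\fr}^{\perp}$ lies in none of the hyperplanes $\fp_\alpha^{\perp}$, then $z$ is regular.}
\end{equation}
Indeed, any other Borel subalgebra of $\fr$ shares a Cartan subalgebra with $\fb_{\fr}$ and omits the root space of some simple root $\alpha$. Its intersection with $\fb_{\fr}^{\perp}$ is therefore contained in $\fp_\alpha^{\perp}$.

\subsection{The extended monoid action}\label{ss:monoid}
Let $K$ act diagonally on $X$. Since $X\cong K\times_{B_{n-1}}\B_n$, the $B_{n-1}$-orbits on $\B_n$ correspond bijectively to the $K$-orbits on $X$. The correspondence preserves closure relations and adds $\dim\B_{n-1}$ to dimensions. From now on an \emph{orbit} $Q$ is a $K$-orbit on $X$, and its length
\[
\ell(Q)=\dim Q-\dim\B_{n-1}
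\]
is the dimension of the corresponding $B_{n-1}$-orbit. If $(\fb',\fb)\in Q$, then $\ell(Q)=0$ if and only if $\fb'\subset\fb$. We write $Q'\leq Q$ if $Q'\subset\overline{Q}$.

For $\alpha\in\Pi$, let $\pi_\alpha$ be the projection from $X$ to the variety of parabolic subalgebras of $\fr$ of type $\alpha$. It is a $\mathbb{P}^1$-bundle. As $K$ is connected, $\pi_\alpha^{-1}(\pi_\alpha(Q))$ is irreducible of dimension $\dim\pi_\alpha(Q)+1$, and $m(s_\alpha)*Q$ is defined to be its dense orbit. These operators generate a monoid $\mathfrak{M}$, whose action is the extended monoid action of \cite{CE21II}. An orbit $Q$ is \emph{minimal} if $Q\in\mathfrak{M}*Q'$ implies $Q'=Q$.

By definition, $m(s_\alpha)*Q$ depends only on $\pi_\alpha(Q)$, and $Q\leq m(s_\alpha)*Q$. Either $m(s_\alpha)$ fixes $Q$ or it increases its length by one. Since $\pi_\alpha$ is proper,
\begin{equation}\label{eq:closure}
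\overline{m(s_\alpha)*Q}=\pi_\alpha^{-1}(\pi_\alpha(\overline{Q})).
\end{equation}
In particular, $Q'\leq Q$ implies $m(s_\alpha)*Q'\leq m(s_\alpha)*Q$.

\section{Minimal orbits for the monoid action}\label{s:minimal}

In this section we prove the main result.

\begin{thm}\label{thm:main}
If $\ell(Q)>0$, then $Q=m(s_\alpha)*Q_1$ for some $\alpha\in\Pi$ and some orbit $Q_1$ with $\ell(Q_1)=\ell(Q)-1$. Consequently, the minimal elements of $\Borbitspace$ for the extended monoid action are exactly the zero dimensional orbits.
\end{thm}

The proof requires one lemma from linear algebra.

\begin{lem}\label{l:key}
Let $(\fb',\fb)\in X$ and $x\in\fb$. Suppose that $x'\in\fb'$, and that $x$ and $x'$ are regular nilpotent in $\fg$ and $\fk$ respectively. Then $\fb'\subset\fb$.
\end{lem}

\begin{proof}
Write $x$ as in \eqref{eq:block}. Since $x$ and $x'$ are nilpotent, the formula for a block determinant gives, for $t\neq0$,
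\[
t^n=\det(t-x)=t^{n-1}\Bigl(t-a-\sum_{k\geq0}t^{-k-1}\phi\bigl((x')^ku\bigr)\Bigr).
\]
Hence $a=0$, and $\phi$ vanishes on the $x'$-stable subspace
\[
W=\lspan\{(x')^ku:k\geq0\}\subset U.
\]
In the orthogonal case $W$ is isotropic, because \eqref{eq:phi} gives
\[
\beta\bigl((x')^iu,(x')^ju\bigr)=\pm\,\phi\bigl((x')^{i+j}u\bigr)=0.
\]
So in both cases the stabilizer $\fq$ of $W$ in $\fk$ is parabolic. Since $x'\in\fq$, some Borel subalgebra of $\fk$ contained in $\fq$ contains $x'$. By regularity it is $\fb'$. Thus $\fb'$ preserves the chain
\[
0\subset W\subset W\oplus\C v\subset V.
\]

Let $\fu\subset\mathfrak{gl}(V)$ be the nilpotent Lie algebra of endomorphisms that map each term of this chain into the preceding one. It is normalized by $\fb'$, so $\fb'+\fu$ is a solvable Lie algebra. The endomorphism $x-x'$ sends $w\in U$ to $\phi(w)v$ and sends $v$ to $u$, so it lies in $\fu$. Therefore $(\fb'+\fu)\cap\fg$ is a solvable subalgebra of $\fg$ containing both $\fb'$ and $x$. It lies in a Borel subalgebra of $\fg$, and by regularity of $x$ this Borel subalgebra is $\fb$.
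\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\ell(Q)>0$ and choose $p=(\fb',\fb)\in Q$, so that $\fb'\not\subset\fb$. We have $T_pX=\fr/\fb_{\fr}$ and $T_pQ=(\fk_\Delta+\fb_{\fr})/\fb_{\fr}$. By \eqref{eq:perp}, the conormal space to $Q$ at $p$ is
\begin{equation}\label{eq:conormal}
\fc=(\fk_\Delta+\fb_{\fr})^{\perp}=\{(x',x): x\in\fn,\ x'\in\fn'\}.
\end{equation}
By Lemma \ref{l:key}, no element of $\fc$ is regular in $\fr$. By \eqref{eq:regular}, the vector space $\fc$ is then covered by the finitely many hyperplanes $\fp_\alpha^{\perp}$, so it is contained in one of them. For this $\alpha$ we get $\fp_\alpha\subset\fk_\Delta+\fb_{\fr}$. In other words, $T_pQ$ contains the kernel $\fp_\alpha/\fb_{\fr}$ of the differential of $\pi_\alpha$ at $p$. As $Q\to\pi_\alpha(Q)$ is a map of homogeneous spaces, it follows that
\begin{equation}\label{eq:drop}
\dim\pi_\alpha(Q)=\dim Q-1.
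\end{equation}
Thus $Q$ is the dense orbit in $\pi_\alpha^{-1}(\pi_\alpha(Q))$.

Let $H$ be the stabilizer of $\pi_\alpha(p)$ in $K$. It normalizes $\fb'$ if $\alpha\in\Pi_{\fg}$, and it normalizes $\fb$ if $\alpha\in\Pi_{\fk}$. In either case $H$ is solvable. By the Borel fixed point theorem, its identity component $H^0$ fixes a point $q$ of the projective line $\pi_\alpha^{-1}(\pi_\alpha(p))$. Put $Q_1=K\cdot q$. The stabilizer of $q$ lies between $H^0$ and $H$, so $\dim Q_1=\dim\pi_\alpha(Q)=\dim Q-1$. Since $\pi_\alpha(Q_1)=\pi_\alpha(Q)$, we have $m(s_\alpha)*Q_1=Q$.

This proves the first assertion, and shows that an orbit of positive length is not minimal. An orbit of length zero is minimal because each $m(s_\alpha)$ increases the length of every orbit that it moves.
\end{proof}

\begin{rem}\label{r:finite}
The finiteness of $\Borbitspace$ is well known, and we used it only to define $\mathfrak{M}$. It also follows from the proof above. Without assuming finiteness, that proof shows that each orbit closure is obtained from an orbit of length zero by at most $\dim\B_n$ operations $Y\mapsto\pi_\alpha^{-1}(\pi_\alpha(Y))$. There are finitely many orbits of length zero: no root of $G$ is trivial on a maximal torus of $B_{n-1}$, so this torus has finitely many fixed points on $\B_n$.
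\end{rem}

\section{The closure order and the standard order}\label{s:closure}

We recall the standard order of \cite{RS}, in the form used in \cite{CE21II}. For a sequence $\vec{s}=(s_1,\dots,s_k)$ of simple reflections with $k\geq0$, let $m(\vec{s})$ be the operator that applies $m(s_1),\dots,m(s_k)$ in this order. Write $Q'\dashv Q$ if there are such a sequence, a simple reflection $t$, and an orbit $Q''$ with
\begin{align*}
Q'&=m(\vec{s})*Q'', & \ell(Q')&=\ell(Q'')+k,\\
Q&=m(\vec{s})*(m(t)*Q''), & \ell(Q)&=\ell(Q'')+k+1.
\end{align*}
The \emph{standard order} $\preceq$ is the reflexive and transitive closure of $\dashv$. For a simple reflection $s$, the definition gives the following.
\begin{enumerate}
\item[(a)] If $m(s)$ moves $Q$, then $Q\dashv m(s)*Q$. (Take $k=0$.)
\item[(b)] If $Q'\dashv Q$ and $m(s)$ moves both $Q'$ and $Q$, then $m(s)*Q'\dashv m(s)*Q$. (Append $s$ to $\vec{s}$.)
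\end{enumerate}

\begin{cor}\label{c:standard}
On $\Borbitspace$, the closure order equals the standard order of the extended monoid action.
\end{cor}

\begin{proof}
We have $Q''\leq m(t)*Q''$, and $m(\vec{s})$ preserves $\leq$. Hence $Q'\dashv Q$ implies $Q'\leq Q$, and so does $Q'\preceq Q$.

For the converse, it is enough to show that whenever $Q'<Q$, there is an orbit $Q^*$ with $Q'\leq Q^*\dashv Q$. Indeed, $\ell(Q^*)=\ell(Q)-1$, so repeating this step gives $Q'\preceq Q$. We use induction on $\ell(Q)$, which is positive since $Q'<Q$.

By Theorem \ref{thm:main}, $Q=m(s)*Q_1$ with $s=s_\alpha$ and $\ell(Q_1)=\ell(Q)-1$. By \eqref{eq:closure}, there is an orbit $Q_1'\leq Q_1$ with $\pi_\alpha(Q_1')=\pi_\alpha(Q')$, and therefore
\[
Q'\leq m(s)*Q'=m(s)*Q_1'.
\]
If $Q_1'=Q_1$, then $m(s)*Q'=Q$, and we take $Q^*=Q'$ by (a). Otherwise, induction gives an orbit $Q_1^*$ with $Q_1'\leq Q_1^*\dashv Q_1$, and then $Q'\leq m(s)*Q_1^*$. If $m(s)$ moves $Q_1^*$, we take $Q^*=m(s)*Q_1^*$ by (b). If it does not, then $Q'\leq Q_1^*\leq Q_1$, and we take $Q^*=Q_1$ by (a).
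\end{proof}

\section{Examples}\label{s:examples}

The proof of Theorem \ref{thm:main} identifies the roots that can be used. An orbit $Q$ equals $m(s_\alpha)*Q_1$ for some $Q_1\neq Q$ if and only if \eqref{eq:drop} holds, that is, if and only if the coordinate of $\alpha$ vanishes on the space $\fc$ in \eqref{eq:conormal}. We apply this test to two orbits from Examples 7.1 and 7.2 of \cite{CE21II}, which show that the roots of $\fk$ cannot be omitted.

\begin{exam}
Let $G=GL(3)$ and $v=e_3$. Let $\fb'$ be upper triangular, and let $\fb$ stabilize the flag $\C e_2\subset\lspan\{e_2,e_3\}$. In terms of matrix units, $\fn'=\C E_{12}$ and $\fn=\lspan\{E_{23},E_{31},E_{21}\}$, with simple root vectors $E_{23}$ and $E_{31}$. Hence
\[
\fc=\{(0,\ c_1E_{23}+c_2E_{31}):c_1,c_2\in\C\}.
\]
The coordinate of the simple root of $\fk$ vanishes on $\fc$, and the coordinates of the two simple roots of $\fg$ do not.
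\end{exam}

\begin{exam}
Let $G=SO(4)$, with basis $e_{\pm1},e_{\pm2}$ and $\beta(e_i,e_j)=\delta_{i,-j}$, and let $v$ be proportional to $e_2-e_{-2}$. Identify $\fg$ with $\bigwedge^2V$. Let $\fb'$ stabilize $\C e_1$ and let $\fb$ stabilize $\C e_{-1}$. Then $\fn'$ is spanned by $e_1\wedge(e_2+e_{-2})$, and $\fn$ is spanned by the simple root vectors $e_{-1}\wedge e_{\pm2}$. Hence $\fc$ is spanned by
\[
\bigl(0,\ e_{-1}\wedge(e_2-e_{-2})\bigr).
\]
Again, only the simple root of $\fk$ produces this orbit from a smaller one.
\end{exam}

\end{document}
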